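\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}

\begin{document}
\title[Perfect Sampling via Independent Cycles]{Perfect Sampling of Generalized Jackson Networks via Independent Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Blanchet and Chen that the steady state of a stable Generalized Jackson Network can be sampled exactly, at a cost with a finite exponential moment. We keep their Main Procedure and execute its backward step by cutting each input stream into independent cycles. The same cycles bound the running time. The proof does not need their uniform condition on residual lifetimes.
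\end{abstract}
\maketitle

\section{Introduction}

We present an elementary proof of the perfect sampling theorem for Generalized Jackson Networks (GJNs) due to Blanchet and Chen \cite[Theorem 2]{BC}.

A GJN has $d$ stations, each with one FIFO server and unlimited waiting space. Station $i$ has a renewal stream of external arrivals of rate $\lambda_i\geq0$ and i.i.d.\ service times of mean $1/\mu_i$. A customer served at $i$ moves to $j$ with probability $Q_{i,j}$ and exits with probability $Q_{i,0}=1-\sum_{j=1}^dQ_{i,j}$. As in \cite{BC}, we take $\lambda\neq0$, $Q_{i,i}=0$ and $Q^n\to0$, and we impose the stability condition
\begin{equation}\label{stab}
\phi:=(I-Q^T)^{-1}\lambda<\mu .
\end{equation}
(Inequalities, maxima and positive parts of vectors are taken componentwise.) The theorem says that a certain procedure returns an exact steady-state sample, and that the number of random variables it draws has a finite exponential moment. Earlier samplers required Markovian input or finite buffers \cite{Busic,MT}.

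The proof in \cite{BC} has three parts. First, the GJN is compared with a vacation system and with autonomous queues, using a lemma of \cite{CTK} and a case analysis. Second, the autonomous queues are simulated backwards in time through the future maxima of a random walk of dimension $d(d+2)$. This uses the ``milestone events'' of \cite{BS,BC15,BW}, with Cram\'er roots and nested conditional sampling. Third, the running time is bounded by appeal to a Lyapunov argument in the style of \cite{GZ}, which needs a uniform bound on residual lifetimes.

Our strategy is to replace the second and third parts by one decomposition. To each input stream we attach a scalar single-server queue, and we cut the stream whenever this queue is empty. The resulting cycles are i.i.d., so the stream is extended into the past by simulating a fresh cycle \emph{forwards} and placing it before the others. Rejection sampling is needed only for the piece containing time $0$. The autonomous queues at time $t$ are bounded in terms of the pieces containing $t$. This bound lets us compute them exactly, and together with Chernoff's inequality it shows that they are small most of the time. No Lyapunov function is needed, and the uniform residual condition can be dropped, as was anticipated in \cite[Section 2.2]{BC}. The first part reduces to a monotone update formula and a short induction.

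Several ingredients are known. The Main Procedure, its coupling, and the use of geometric trials to empty the network come from \cite{BC}, which builds on \cite{CTK}; see \cite{BDP} for a similar coupling. The induction reproves monotonicity and invariance properties found in \cite{SY,BF}. Grouping the input into blocks to obtain a dominating single-server queue is an idea of Baccelli and Foss \cite{BF}. The cycle decomposition is the classical splitting of a random walk at its maximum, in the time-reversed form associated with Tanaka \cite{Tanaka}. Regeneration was used for exact sampling in \cite{AGT}, exponential tilting in \cite{EG}, and mixtures of tiltings in \cite{BC15}. We assume none of these results. Beyond basic probability, we use only the facts on renewal processes recalled in Section \ref{sec:tools}.

Section 2 fixes the tools and assumptions, and Section 3 constructs the dominating processes. Section 4 states the algorithm and the main result. Section 5 carries out the backward simulation, and the Appendix completes the proofs.

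\section{Background on DCFTP and the GJN}

\subsection{Elements of the Argument}\label{sec:tools}

Dominated Coupling From The Past (DCFTP) \cite{PW,Kendall} reveals a stationary upper bound backwards in time. It stops once the bound shows that all copies of the target process started far enough in the past agree at time $0$. We shall verify this directly in our setting.

Call a nonnegative random variable $\chi$ \emph{light} if $E\exp(\delta\chi)<\infty$ for some $\delta>0$. Events indexed by $n$ (or $T$) hold \emph{with overwhelming probability} (w.o.p.) if the probability of failure decays exponentially in $n$ (or $T$). If $\chi_0$ is light and $\chi_1,\chi_2,\dots$ are i.i.d.\ and light, Chernoff's inequality gives, for every $\eta>0$,
\begin{equation}\label{chernoff}
|\chi_0+\dots+\chi_n-nE\chi_1|\leq\eta n\quad\text{w.o.p.}
\end{equation}
It follows that
\begin{equation}\label{randomsum}
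\chi_1+\dots+\chi_M\ \text{ is light whenever the index $M$ is light,}
\end{equation}
whatever the dependence between $M$ and the $\chi_k$. Indeed, w.o.p.\ we have both $M\leq n$ and $\chi_1+\dots+\chi_n\leq(1+E\chi_1)n$.

We use the following standard facts about a renewal process with gaps distributed as $V$; see \cite[Chapter V]{Asm}. In the time-stationary version, the gap containing $0$ has the length-biased law $vP(V\in dv)/EV$, the origin is uniform in it, and the other gaps are independent copies of $V$. Given the past, if the last point occurred $x$ time units ago, the next $L$ time units contain no point with probability $P(V>x+L)/P(V>x)$. If $V$ is nonlattice with finite mean, the time until the next point converges in law to its stationary distribution, from any initial delay.

\subsection{Description of the Network}

Write $U_i$ and $\sigma_i$ for a generic interarrival time (when $\lambda_i>0$) and service time at station $i$. All interarrival times, service times and routing decisions are independent. The \emph{state} of the GJN consists of the number of customers at each station, the remaining service times, and the times until the next external arrivals. It is a Markov process. Besides \eqref{stab}, we require the following.

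\medskip
\textbf{Assumptions:}
\begin{enumerate}[1.]
\item Each $U_i$ has unbounded support.
\item Each $U_i$ and $\sigma_i$ is light.
\item We can sample from the laws of $U_i$ and $\sigma_i$ and from their exponential tiltings.
\item These laws are continuous.
\end{enumerate}
\medskip

Assumptions 1, 3 and 4 are those of \cite{BC}. Assumption 2 is weaker than its counterpart there, which asks that $\sup_{t\geq0}E[\exp(\delta(V-t))\mid V>t]<\infty$ for $V=U_i,\sigma_i$. As in \cite{BC}, the algorithm uses finitely many constants that are computed in advance from the means and moment generating functions.

\section{Construction of the Dominating Processes}

\subsection{The Input Streams}

Let $\one$ be the vector of ones, let $\be_1,\dots,\be_d$ be the unit vectors, and put $\be_0=0$. By \eqref{stab}, the vector $\mu^0=\phi+\eta(I-Q^T)^{-1}\one$ satisfies $0<\mu^0<\mu$ for small $\eta>0$. Thus $a_i:=\mu_i/\mu_i^0\geq1$ and
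\begin{equation}\label{drift}
\lambda-(I-Q^T)\mu^0<0 .
\end{equation}
Any $\mu^0$ with these properties will do.

All our systems are driven by $m\leq2d$ independent, time-stationary renewal processes on $\mathbb{R}$, called \emph{streams}. Each station with $\lambda_i>0$ has an \emph{arrival stream} with gaps distributed as $U_i$. Each station also has a \emph{clock} with gaps distributed as $a_i\sigma_i$. Every point, or \emph{tick}, of clock $i$ carries an independent mark $r\in\{0,\dots,d\}$ with $P(r=j)=Q_{i,j}$. A \emph{step} of a stream is a gap together with the mark, if any, at its right end. By stationarity and independence, almost surely no two points coincide.

\subsection{The Autonomous System and the Vacation System}

Assign the jump $\Delta=\be_i$ to an arrival at $i$, and the jump $\Delta=\be_r-\be_i$ to a tick of clock $i$ with mark $r$. Let $X(s,t]$ be the sum of all jumps in $(s,t]$. The stationary \emph{autonomous queues} are
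\begin{equation}\label{auto}
Y'(t)=\sup_{s\leq t}X(s,t].
\end{equation}
The drift of $X$ is the vector in \eqref{drift}. Hence $X(s,t]\to-\infty$ as $s\to-\infty$, and $Y'$ is finite. At each point of a stream, $Y'$ is updated by $Y'\leftarrow(Y'+\Delta)^+$.

In the \emph{vacation system} $\cN^+$, station $i$ has $q_i$ customers waiting and $z_i\in\{0,1\}$ in service. An arrival at $i$ sets $q\leftarrow q+\be_i$. At a tick of clock $i$ with mark $r$, the customer in service, if any, moves to $r$ (or exits if $r=0$), and one waiting customer, if any, enters service:
\begin{equation}\label{update}
(q,\,z_i)\leftarrow\big((q-\be_i+z_i\be_r)^+,\ I(q_i>0)\big).
\end{equation}
Each step of clock $i$ is therefore either a \emph{service} ($z_i=1$) or a \emph{vacation} ($z_i=0$).

\subsection{Coupling with the GJN and Comparison Results}

Give each station a \emph{reserve}: an i.i.d.\ sequence of steps of its clock's law, independent of everything else. For $u\leq0$, define a network $\cN_u$ on $[u,0]$ as follows.

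Run $\cN^+$ from the empty state at time $u$. The \emph{list} of station $i$ consists of the services that $\cN^+$ begins there during $(u,0]$, in order, followed by the reserve. Then $\cN_u$ is the network without vacations that starts empty at $u$ and is fed by the arrival streams. Its $k$-th service at station $i$ is given by the $k$-th entry of the list: the duration is the gap divided by $a_i$, and the destination is the mark.

The following theorem is proved in the Appendix.

\begin{thm}\label{thm:comp}
i) If two copies of $\cN^+$ satisfy $(q,z)\leq(\tilde q,\tilde z)$ at some time, they do so at all later times. The inequality $q\leq Y'$ also persists.

ii) For fixed $u$, the lists are i.i.d.\ sequences of clock steps, independent of each other and of the arrivals. Thus $\cN_u$ has the law of the GJN started empty with stationary arrival streams.

iii) If $\cN^+$, started empty at $u$, is empty at $\tau\in[u,0]$, then $\cN_u$ and $\cN_\tau$ coincide on $[\tau,0]$.
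\end{thm}

\section{The Algorithm and Main Result}

This is the procedure of \cite[Section 4]{BC} in our notation.

\medskip
\textbf{Main Procedure:}
\begin{enumerate}
\item Fix $T_0>0$ and set $T\leftarrow0$.
\item Set $T\leftarrow T+T_0$. Extend the streams backwards, keeping everything already drawn, until they and $Y'$ are known on $[-T,0]$.
\item Start a copy $\cN^{++}$ of the vacation system at time $-T$ with $q=Y'(-T)$ and $z=\one$.
\item Run $\cN^{++}$ up to time $0$.
\item If $\cN^{++}$ is empty at some $\tau\in[-T,0]$, output the state of $\cN_\tau$ at time $0$ and stop.
\item Otherwise, return to Step 2.
\end{enumerate}
\medskip

In Step 5 the GJN, being faster, may need services that the vacation system has not begun by time $0$. The reserves supply these, and their entries are drawn only when needed. We execute Step 2 by the method of Section \ref{sec:step2}, which takes the place of \cite[Section 5]{BC}.

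\begin{thm}\label{thm:main}
Under \eqref{stab} and Assumptions 1--4, the GJN has a unique stationary distribution, and the output of the Main Procedure, remaining service and arrival times included, has exactly this distribution. The total number $N$ of random variables drawn satisfies $E\exp(\delta N)<\infty$ for some $\delta>0$.
\end{thm}

The proof is completed in Section \ref{sec:mainproof}. It applies equally to any other exact implementation of Step 2 that, w.o.p., reaches the horizon $T$ with $O(T)$ random variables.

\section{Execution of Step 2: Backward Simulation via Independent Cycles}\label{sec:step2}

We attach a scalar random walk to each stream, sample the stream cycle by cycle, and then compute $Y'$ from finitely many cycles.

\subsection{From a Stream to a Scalar Random Walk}

Let $V$ and $\Delta$ be the gap and the jump of a generic step of a stream. The vectors $E\Delta/EV$ of the $m$ streams add up to the drift in \eqref{drift}. Choose $\varepsilon>0$ so that this drift is at most $-(m+1)\varepsilon\one$, and set, for each stream,
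\[
c=E\Delta/EV+\varepsilon\one,\qquad\zeta=\Delta-cV .
\]
Then $E\zeta<0$, and
\begin{equation}\label{slopes}
\sum_{\text{streams}}c\leq-\varepsilon\one .
\end{equation}
By Assumption 2, we can fix $\theta>0$ so small that $E\exp(\theta V)<\infty$ and $\rho_i:=E\exp(\theta\zeta_i)<1$ for every $i$ and every stream. Then fix an integer $b$ so large that $\rho:=\sum_{i=1}^d\rho_i^b<1$ for every stream.

Now consider one stream. A \emph{block} $\xi$ is a run of $b$ consecutive steps, and $\zeta(\xi)$ is the sum of $\zeta$ over these steps. Define
\[
w(\xi)=\log\sum_{i=1}^d\exp(\theta\zeta_i(\xi)).
\]
This single number controls all $d$ coordinates and still drifts downwards:
\begin{equation}\label{w}
\theta\zeta(\xi)\leq w(\xi)\one,\qquad E\exp(w(\xi))=\rho<1,\qquad Ew(\xi)\leq\log\rho<0 .
\end{equation}
If $P$ is the law of a block, let $\tilde P(d\xi)=\rho^{-1}\exp(w(\xi))P(d\xi)$. To sample from $\tilde P$, choose $i$ with probability $\rho_i^b/\rho$ and draw $b$ independent steps tilted by $\exp(\theta\zeta_i)$. In a tilted step the gap and the mark are still independent, and the gap is exponentially tilted, so Assumption 3 applies.

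\subsection{Sampling a Stream Cycle by Cycle}

A \emph{word} is a finite sequence of blocks $(\xi_1,\dots,\xi_n)$. Put $S_k=w(\xi_1)+\dots+w(\xi_k)$. The word is \emph{open} if $S_1,\dots,S_n>0$; the empty word counts as open. It is a \emph{cycle} if $n\geq1$, $S_1,\dots,S_{n-1}>0$ and $S_n\leq0$. Let $\mathbf{P}$ be the measure on words that equals $P^{\otimes n}$ on those of length $n$.

Group the steps that precede the one containing time $0$ into i.i.d.\ blocks $\dots,\xi_{-1},\xi_0$, in chronological order. Call $n\leq0$ a \emph{cut} if
\begin{equation}\label{cut}
w(\xi_{k+1})+\dots+w(\xi_n)\leq0\quad\text{for all }k<n .
\end{equation}

\begin{lem}\label{lem:cycles}
Splitting the sequence of blocks after each cut yields independent words $\dots,\omega_2,\omega_1,\omega_0$. The law of $\omega_0$ is proportional to $\mathbf{P}$ restricted to open words. For $j\geq1$, the law of $\omega_j$ is $\mathbf{P}$ restricted to cycles.
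\end{lem}

\begin{proof}
Since $Ew<0$, the maximum $W_n=\max_{k\leq n}\sum_{k<j\leq n}w(\xi_j)$ is attained. Any maximizing $k$ is a cut, so there are infinitely many cuts. The cuts are the zeros of $W$, and $W_n=(W_{n-1}+w(\xi_n))^+$. Hence, after a cut, the next one occurs exactly when the new blocks form a cycle.

Prescribe $J$ cycles followed by an open word, with $n$ blocks in all. Then $(\omega_J,\dots,\omega_0)$ takes this value if and only if the last $n$ blocks spell it and $-n$ is a cut. The latter event is independent of those blocks, and its probability does not depend on $n$. So the joint law is a constant times the product of the stated measures. The cycles have total mass one, because the walk $S$ drifts to $-\infty$.
\end{proof}

\emph{Piece $0$} of the stream is $\omega_0$ together with the step containing time $0$. For $j\geq1$, \emph{piece $j$} is $\omega_j$. The pieces occupy adjacent time intervals of the form $[v,v')$, and each left endpoint $v$ is the end of a block whose index is a cut.

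\begin{algorithm}\label{alg}
(Pieces of one stream.)
\begin{enumerate}[(a)]
\item \emph{The step containing $0$.} Draw $V$ tilted by $\exp(\theta V)$ and accept it with probability $\theta V\exp(-\theta V)$; repeat until acceptance. Place the origin uniformly in this gap and, for a clock, draw the mark.
\item \emph{The word $\omega_0$.} Draw $n\geq0$ with probability $(1-\rho)\rho^n$, and then $n$ independent blocks from $\tilde P$. If the word is open, accept it with probability $\exp(-S_n)$. Repeat until acceptance.
\item \emph{Each further piece.} Draw blocks from $P$ until they form a cycle, and place this cycle immediately before the earliest piece drawn so far.
\end{enumerate}
\end{algorithm}

The \emph{size} $\ell_j$ of piece $j$ is its duration plus the number of random variables spent on it. The latter is at least its number of steps, and so at least one.

\begin{lem}\label{lem:alg}
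Algorithm \ref{alg} samples the stream and its pieces exactly. All the sizes are light, and $\ell_1,\ell_2,\dots$ are i.i.d.
\end{lem}

\begin{proof}
The gap accepted in (a) has law proportional to $vP(V\in dv)$. The proposal in (b) has density $(1-\rho)\exp(S_n)$ with respect to $\mathbf{P}$, so the accepted word has the law of $\omega_0$. Part (c) produces i.i.d.\ cycles. Exactness now follows from Lemma \ref{lem:cycles}.

For lightness we apply \eqref{randomsum}. A cycle has more than $n$ blocks with probability at most $P(S_n>0)\leq\rho^n$, so $\ell_1$ is light. In (a) and (b), the number of trials is geometric and each trial has a light cost, so the total cost is light. In particular the number of blocks in $\omega_0$ is light, and hence so is the total duration of these last blocks of $(\xi_n)$. Finally, a length-biased light variable is light.
\end{proof}

\subsection{From the Cycles to $Y'$}

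For $t\leq0$, let $H(t)$ be the total size of the $m$ pieces, one per stream, that contain $t$. Fix an integer $K$ with $K\geq b+1+|c_i|$ for every $i$ and every stream.

\begin{lem}\label{lem:env}
For all $s\leq t\leq0$ and all $i$, we have $X_i(s,t]\leq KH(t)-\varepsilon(t-s)$. Consequently,
\begin{equation}\label{finite}
Y'(t)=\max\{X(s,t]:\ t-KH(t)/\varepsilon\leq s\leq t\}\leq KH(t)\one .
\end{equation}
\end{lem}

\begin{proof}
Fix $i$ and a stream. Let $Z(s,t]$ be the sum of $\Delta_i$ over its points in $(s,t]$, minus $c_i(t-s)$. Suppose that the piece containing $t$ has size $\ell$ and begins at $v$. For $v\leq s\leq t$ we have $Z(s,t]\leq(1+|c_i|)\ell$.

If $s\leq v$ is a block boundary, then $Z(s,v]\leq0$ by \eqref{w} and \eqref{cut}. As $s$ moves within a block, the linear term is monotone and the jump term changes by at most $b$. So $Z(s,v]$ exceeds its value at one end of that block by at most $b$, and $Z(s,v]\leq b$ for all $s\leq v$.

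In all cases $Z(s,t]\leq b+(1+|c_i|)\ell\leq K\ell$. Sum over the streams and use \eqref{slopes}. For \eqref{finite}, note that $X(t,t]=0$, while $X(s,t]<0$ for $s<t-KH(t)/\varepsilon$.
\end{proof}

\textbf{Execution of Step 2:} Add pieces to each stream until they cover $[-T,0]$, and read off $H(-T)$. Continue until they cover $[-T-KH(-T)/\varepsilon,0]$. Compute $Y'(-T)$ from \eqref{finite}, and its later values from $Y'\leftarrow(Y'+\Delta)^+$.

\section{Appendix: Technical Proofs}

\subsection{Proof of Theorem \ref{thm:comp}}

i) Each update of $\cN^+$ is nondecreasing in $(q,z)$, as \eqref{update} shows. Moreover, the new value of $q$ is at most $(q+\Delta)^+$, because $z_i\leq1$.

ii) Condition on the arrival streams and on the first tick of each clock after $u$. Up to time $0$, reveal each later clock step at the tick that begins it. What has been revealed determines which clock is read next, and whether its step is a service or a vacation. The step itself is a fresh sample from that clock's law. The record therefore has the same law if each station reads its services from one i.i.d.\ pile and its vacations from another, all piles being independent of each other and of the conditioning. In this version the unread parts of the service piles are i.i.d.\ and independent of the record, so they can serve as the reserves. The lists are then the service piles themselves.

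iii) We first show that every service completed by $\cN^+$ in $(u,\tau]$ is completed no later by $\cN_u$. We use induction in the order of completion in $\cN^+$. Suppose that $\cN^+$ begins its $k$-th service at station $i$ at time $t$. By then it has completed $k-1$ services there, and external arrivals and completed services have brought at least $k$ customers to $i$. By induction, the same services, with the same marks, have been completed in $\cN_u$ by time $t$. So $\cN_u$ begins its $k$-th service at $i$ by time $t$, and it finishes no later since $a_i\geq1$.

Let $n_i$ be the number of services that $\cN^+$ completes at $i$ in $(u,\tau]$. As $\cN^+$ is empty at $\tau$, all these services and the external arrivals in $(u,\tau]$ bring exactly $n_i$ customers to each station $i$. Suppose that $\cN_u$ begins an $(n_i+1)$-th service at some station $i$ by time $\tau$, and consider the first time this happens. At most $n_i$ customers can have reached $i$ by then, a contradiction. So by time $\tau$ the network $\cN_u$ has performed exactly the same services as $\cN^+$, and it is empty. Its unused lists are those of $\cN_\tau$.\hfill$\Box$

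\subsection{The Coalescence Time}

Let $T^*$ be the final value of $T$ in the Main Procedure, with $T^*=\infty$ if it never stops. Apply \eqref{chernoff} to the durations and to the sizes of the pieces. By Lemma \ref{lem:alg}, there are constants $\kappa,K_1$ such that, w.o.p.\ as $T\to\infty$,
\begin{equation}\label{cover}
\begin{gathered}
\text{pieces $0,\dots,\lceil\kappa T\rceil$ of each stream cover $[-T,0]$,}\\
\text{and all these pieces together have size at most $K_1T$.}
\end{gathered}
\end{equation}

\begin{lem}\label{lem:tail}
The variable $T^*$ is light.
\end{lem}

\begin{proof}
Choose an integer $h$ so large that $\kappa\sum_{\text{streams}}E[\ell_1;\ell_1>h]<1/3$, and that a gap of each clock lies in $[1/h,h]$ with positive probability. Put $n_0=d(Kmh+1)$ and $L=h+2hdn_0$. Call an integer $t$ \emph{good} if $Y'(t)\leq Kmh\one$, each arrival stream has a point in $[t-h,t]$, and each clock ticks in $(t,t+h]$. Fix a multiple $T$ of $T_0$, and start $\cN^{++}$ at $-T$ as in Step 3.

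\emph{Good times are frequent.} By \eqref{finite}, an integer $t\leq0$ is good if all $m$ pieces containing it have size at most $h$. By \eqref{chernoff}, those pieces in \eqref{cover} whose size exceeds $h$ have total size at most $T/3$ w.o.p. A piece of size $\ell$ contains at most $\ell$ integers. So w.o.p.\ there are at least $T/2$ good integers in $[-T,-L]$.

\emph{Each good time gives a chance to empty.} Let $\cF_t$ be generated by the arrivals up to time $t$ and by each marked clock up to and including its first tick after $t$. It determines whether $t$ is good, as well as the path of $\cN^{++}$ up to $t$. Let $g(i)\in\{0,\dots,d\}$ be the next stop on a shortest route of positive probability from $i$ to the exit. Such a route exists because $Q^n\to0$, and a customer who follows $g$ exits after at most $d$ services.

For good $t\geq-T$, consider the following event. There is no arrival in $(t,t+L]$, and for each clock $i$ the $hL$ steps that follow its first tick after $t$ have gaps in $[1/h,h]$ and mark $g(i)$. Given $\cF_t$, the streams are independent and these clock steps are fresh. An arrival stream whose last point is at $t-x$, with $x\leq h$, stays silent with probability
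\[
\frac{P(U_i>x+L)}{P(U_i>x)}\geq P(U_i>h+L)>0,
\]
by Assumption 1. So the event has conditional probability at least some constant $p>0$.

On this event $\cN^{++}$ is empty at time $t+L$. Indeed, it holds at most $n_0$ customers at time $t$, by Theorem \ref{thm:comp} i). During $(t+h,t+L]$ they all follow $g$, so at most $dn_0$ completions remove them. Consecutive ticks of a clock are at most $h$ apart, so each of the $dn_0$ successive windows of length $2h$ contains a completion unless the system is already empty.

\emph{Geometric trials.} Let $t_1$ be the first good integer that is at least $-T$, and let $t_{j+1}$ be the first that is at least $t_j+L$. These are stopping times, and the outcome of trial $j$ is known by time $t_{j+1}$. So the probability that $t_k<\infty$ and that $\cN^{++}$ is nonempty at $t_1+L,\dots,t_k+L$ is at most $(1-p)^k$. Take $k=\lfloor T/(2L)\rfloor$. Every good integer from $-T$ on lies in some $[t_j,t_j+L)$, so $t_k\leq-L$ w.o.p. Hence, w.o.p., $\cN^{++}$ empties by time $0$, and then $T^*\leq T$.
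\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}

\emph{Cost.} On the event \eqref{cover} we have $H\leq K_1T$ throughout $[-T,0]$. So, for all horizons up to $T$, Step 2 needs the streams only on $[-T',0]$, where $T'=(1+KK_1/\varepsilon)T$. By \eqref{cover} with $T'$ in place of $T$, this costs at most $K_1T'$ random variables w.o.p.

By Lemma \ref{lem:tail}, $T^*\leq T$ w.o.p., and then Step 5 covers at most $T$ time units. The first $\lceil2\mu_iT\rceil$ reserve services of station $i$ together last longer than $T$ w.o.p., in which case no further ones are drawn. No other step draws random variables. Thus there is a constant $K_2$ such that $N\leq K_2T$ w.o.p., which means that $N$ is light.

\emph{Stationarity of the output.} Let $\pi$ be the law of the output, and let $\tau$ be the time found in Step 5. Start $\cN^+$ empty at any $u<-T^*$. By Theorem \ref{thm:comp} i), it has $q\leq Y'$ at time $-T^*$. It therefore lies below $\cN^{++}$ from then on, and is empty at $\tau$. By part iii), the state of $\cN_u$ at time $0$ equals the output.

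Let $(P_t)$ be the transition semigroup of the GJN, and let $\nu$ be the law of the empty network with stationary arrival streams. By part ii), the state of $\cN_{-t}$ at time $0$ has law $\nu P_t$. Hence
\[
\|\nu P_t-\pi\|_{TV}\leq P(T^*\geq t)\longrightarrow0 ,
\]
and $\pi P_s=\lim_{t\to\infty}\nu P_{t+s}=\pi$ for every $s\geq0$.

\emph{Uniqueness.} In \cite{BC} this is quoted from \cite{Sigman}; it also follows from the same coupling. Let $\pi'$ be any stationary law. The $U_i$ are nonlattice, so under $\pi'$ the times until the next arrivals are independent and have their stationary laws. We can thus give the GJN a state of law $\pi'$ at time $u$ that takes these times from our arrival streams and is otherwise drawn with fresh randomness.

Treat the waiting customers as extra arrivals at time $u$. Treat a customer in service, with remaining time $R_i$, as blocking server $i$ until $u+R_i$ and then causing an extra arrival at the next station on his route, if any. Impose the same extra arrivals and blocking on $\cN^+$, where a blocked server begins only vacations. Let $v\geq u$ be the time at which all blocking has ended. The proofs of Theorem \ref{thm:comp} ii) and iii) apply unchanged for $\tau\geq v$.

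For $t\geq v$, the queues of $\cN^+$ are bounded by the solution of $y\leftarrow(y+\Delta)^+$ started from $q(v)$. Therefore
\[
q(t)\leq\max\big(Y'(t),\ q(v)-X(u,v]+X(u,t]\big).
\]
The laws of $v-u$ and of $q(v)-X(u,v]$ do not depend on $u$, whereas $X(u,-T^*]\to-\infty$ almost surely as $u\to-\infty$. So, with probability tending to one, $v<-T^*$ and $q(-T^*)\leq Y'(-T^*)$. As before, the state of the GJN at time $0$ then equals the output. That state has law $\pi'$, so $\pi'=\pi$.\hfill$\Box$

\end{document}
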